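\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\G{\mathcal{G}}
\def\dfree{d_{\mathrm{free}}}

\begin{document}

\title[The Costello bound at rate $1/3$]{The Costello bound for time-invariant convolutional codes of rate $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costello proved in 1974 that binary time-varying convolutional codes of rate $1/3$ and memory $m$ can have free distance $(1/\lambda-o(1))m$, where $\lambda=-\log_2(2^{2/3}-1)$. It has remained open whether time-invariant codes can do the same. Our first main result is that they can, and that all but an exponentially small fraction of them do. Our second main result is that almost all time-invariant codes of rate $1/2$ have free distance greater than $0.65m$. This improves Neumann's bound of $0.44m$, but it does not reach Costello's value of $0.786m$. The proofs include an analogue of McGoff's estimates for words with repeated subwords, and they use a supermultiplicative inequality for weight enumerators.
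\end{abstract}

\maketitle

\section{Introduction}

A binary time-invariant convolutional code of rate $1/c$ and memory $m$ is specified by a tuple $G=(g_1,\dots,g_c)$ of polynomials in $\F_2[D]$ with greatest common divisor $1$ and maximum degree $m$. We write $\G_{c,m}$ for the set of such tuples. An input $u$ is encoded as $uG=(ug_1,\dots,ug_c)$, and the free distance $\dfree(G)$ is the least Hamming weight of a nonzero codeword. In a time-varying code, the coefficients of $G$ are allowed to change from one time step to the next. All logarithms below are in base $2$.

Costello \cite{Costello} showed that there are time-varying codes of rate $1/c$ with
\begin{equation}\label{Eqn:Costello}
\dfree\geq \frac{(1-o(1))\,m}{-\log(2^{1-1/c}-1)} \qquad (m\to\infty),
\end{equation}
and he gave a corresponding bound at every rate $b/c$. His argument uses fresh random coefficients at each step. A time-invariant code has only $c(m+1)$ coefficients, which are reused along the whole codeword, and the bound that was available for such codes was the weaker one of Neumann \cite{Neumann}; see also \cite{Costello}.

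Later work closed the gap for several classes of codes with more than one input bit per step. Zigangirov \cite{Zigangirov} treated codes with sufficiently long branches, and Zigangirov and Chepyzhov \cite{ZC} treated rate $2/c$ for $c\geq4$. These results do not apply to codes with one input bit. For instance, a time-invariant code of rate $2/6$ need not be a time-invariant code of rate $1/3$. For one input bit, the closest earlier result is that of Balakirskii \cite{Balakirskii}, whose bound improves Neumann's for $c\geq3$ but stays below \eqref{Eqn:Costello}. For $c=2$, the bound \eqref{Eqn:Costello} has been derived from two conjectures on shortened cyclic codes \cite{Conditional}.

Here we study the two most common rates, $1/3$ and $1/2$. One of our estimates parallels an idea from McGoff's work on random subshifts of finite type \cite{McGoff}, where a finite random table is likewise reused along a long word. He sorts words by their number of distinct subwords. Words with few distinct subwords are more likely to be allowed, but they can be rebuilt from a small part of themselves, so their Gibbs measure is small enough to offset this gain. Lemma \ref{Lemma:Recur} is an analogous estimate with linear dependence among subwords in place of equality.

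\subsection{Free distance at rate $1/3$}

Let $\lambda=-\log(2^{2/3}-1)$, so that $1/\lambda=1.30279\ldots$.

\begin{theorem}\label{Thm:Third}
For each $\epsilon>0$ there is $\rho>0$ such that, for all large $m$,
\[
\frac{\bigl|\{G\in\G_{3,m}:\dfree(G)\leq(1-\epsilon)m/\lambda\}\bigr|}{|\G_{3,m}|}<2^{-\rho m}.
\]
\end{theorem}

Thus time-invariant codes of rate $1/3$ attain the Costello bound.

\begin{remark}
The hardest inputs $u$ have degree between $m$ and $3m/2$. For these, the usual bound on the number of light multiples of $u$ is slightly too weak. That bound is attained by a repetition code. We show that if it is nearly attained for $u$, then $u$ has a much lighter multiple, and few $u$ have one. The tool is Lemma \ref{Lemma:Super}, which we have not seen elsewhere.
\end{remark}

\begin{remark}
Several other ingredients are classical. Estimating a long codeword from its two ends goes back to the work on Neumann's bound \cite{Neumann,Costello}. The divisor bound is from \cite{Piret} and is also cited in \cite{Conditional}. Bounding weight distributions by information sets is a standard device (see, \textit{e.g.}, \cite{BM}), and the uniqueness of short linear recurrences is in \cite{Massey}. We prove the versions that we need. No theorem of \cite{McGoff} is used.
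\end{remark}

\subsection{Free distance at rate $1/2$}

At rate $1/2$, the best unconditional bound that we know of is still Neumann's, which is approximately $0.44m$.

\begin{theorem}\label{Thm:Half}
There is $\rho>0$ such that, for all large $m$,
\[
\frac{\bigl|\{G\in\G_{2,m}:\dfree(G)\leq0.65m\}\bigr|}{|\G_{2,m}|}<2^{-\rho m}.
\]
\end{theorem}

\begin{remark}
The right-hand side of \eqref{Eqn:Costello} for $c=2$ is $(0.786\ldots-o(1))m$. Theorem \ref{Thm:Half} falls short of this value, and we do not settle whether it is attained.
\end{remark}

\subsection{Outline of the paper}

Section \ref{Sect:Background} sets up notation and gives two counting lemmas. Section \ref{Sect:Main} derives Theorem \ref{Thm:Third} from four estimates, which are proved in Sections \ref{Sect:Recurrence}, \ref{Sect:Ends}, and \ref{Sect:Moments}. Theorem \ref{Thm:Half} is proved in Section \ref{Sect:Half}.

\section{Background and notation}\label{Sect:Background}

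\subsection{Convolutional codes}

Throughout, $\F=\F_2$, $c\in\{2,3\}$, $n=m+1$, and $\G=\G_{c,m}$. Intervals are intervals of integers. Let $P_k$ be the space of polynomials of degree less than $k$, identified with $\F^{[0,k)}$. For a polynomial, sequence, or tuple of polynomials $v$, let $|v|$ be the total number of nonzero coefficients. Let $|v|_S$ be the number of those whose index lies in $S$.

Let $U$ be the set of polynomials with constant term $1$, and let $U_j$ consist of those of degree $j$. If $G\in\G$, then B\'ezout's identity shows that a codeword of finite weight comes from an input of finite weight. After a shift in time, we therefore have
\[
\dfree(G)=\min_{u\in U}|uG|.
\]
For $u\in U_j$, we write
\[
N=n+j,\qquad V_u=uP_n\subset\F^{[0,N)},\qquad I=[0,n),\qquad J=[j,N).
\]
When $j\geq n$, we also write $M=[n,j)$ and $x=(j-n)/n$. In that case $I,M,J$ partition $[0,N)$, and $|M|=xn$.

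\subsection{Weight enumerators and information sets}

Let $V\subset\F^{[0,N)}$ be a linear subspace. The MacWilliams identity \cite[Chapter 5]{MS}, with one variable per coordinate, states that for $y_i>0$,
\begin{equation}\label{Eqn:MacW}
\sum_{v\in V}\prod_i y_i^{v_i}=\frac{\prod_i(1+y_i)}{|V^\perp|}\sum_{w\in V^\perp}\prod_i\Bigl(\frac{1-y_i}{1+y_i}\Bigr)^{w_i}.
\end{equation}
A set $S$ of coordinates is an \textit{information set} of $V$ if restriction $V\to\F^S$ is bijective. Its complement is then an information set of $V^\perp$. Both $I$ and $J$ are information sets of $V_u$, since the first and last coefficients of $u$ equal $1$.

\begin{lemma}\label{Lemma:Info}
Suppose $V$ has dimension $k$ and information sets $S,S'$, and let $s=|S\setminus S'|$. Then for $y>0$,
\[
\sum_{v\in V}y^{|v|_{S\cup S'}}\leq(1+y)^{k-s}(1+y^2)^s.
\]
\end{lemma}
\begin{proof}
Write the summand as $y^{|v|_{S\cap S'}/2+|v|_{S\setminus S'}}\cdot y^{|v|_{S\cap S'}/2+|v|_{S'\setminus S}}$. The square of either factor sums over $V$ to $(1+y)^{k-s}(1+y^2)^s$. Now apply the Cauchy--Schwarz inequality.
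\end{proof}

Let $\tau=\tau(n)$ be the largest number of divisors of a nonzero element of $P_{3n}$.

\begin{lemma}\label{Lemma:Divisor}
We have $\tau=2^{o(n)}$. Moreover, if $N\leq3n$ and $F:\F^{[0,N)}\to[0,\infty)$, then
\[
\sum_{u\in U_j}\ \sum_{v\in V_u\setminus\{0\}}F(v)\leq\tau\sum_{v\in\F^{[0,N)}}F(v).
\]
\end{lemma}
\begin{proof}
Fix $s\geq1$. There are at most $2^{s+1}$ irreducible polynomials of degree at most $s$, and each has multiplicity less than $3n$ in a nonzero element of $P_{3n}$. Such an element has at most $3n/s$ other irreducible factors, counted with multiplicity. Hence $\tau\leq(3n)^{2^{s+1}}2^{3n/s}$, and $s$ is arbitrary. The second statement holds because $v\in V_u$ implies that $u$ divides $v$.
\end{proof}

\subsection{Basics of random codes}

Let $\P$ be the uniform distribution of $G$ on $P_n^c$. For fixed $u\in U$, the words $ug_1,\dots,ug_c$ are independent and uniform on $V_u$. We call an event \textit{negligible} if there is $\rho>0$ such that its probability is at most $2^{-\rho n}$ for all large $n$. For example, the event that some $g_i$ is zero is negligible.

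The number of $c$-tuples of maximum degree $m$ is $K_m=(2^c-1)2^{cm}$. Factoring out the greatest common divisor gives $K_m=\sum_k2^k|\G_{c,m-k}|$. Thus $|\G_{c,m}|=K_m-2K_{m-1}$ for $m\geq1$, and
\begin{equation}\label{Eqn:Coprime}
\P(\G)=(1-2^{-c})(1-2^{1-c})\geq3/8.
\end{equation}

\begin{definition}
Let $u\in U_j$ with $j\geq n$. The \textit{profile} of $uG$ is the list $(a_i,b_i)_{i=1}^c$, where $a_i=|ug_i|_{I\cup J}/n$ and $b_i=|ug_i|_M/n$. We write $a$ and $b$ for the averages of the $a_i$ and of the $b_i$, so that $|uG|=c(a+b)n$. Given a profile, we let
\[
B_i(u)=\bigl|\{v\in V_u\setminus\{0\}:|v|_{I\cup J}=a_in,\ |v|_M=b_in\}\bigr|.
\]
\end{definition}

Fix $j$ and a profile, and consider the tuples $G$ with all $g_i\neq0$ for which some $u\in U_j$ produces that profile. Since $u$ and $uG$ determine $G$, the number of these tuples is at most
\begin{equation}\label{Eqn:Z}
Z=\sum_{u\in U_j}\prod_{i=1}^cB_i(u).
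\end{equation}
If $j\leq2n$ and $p,q>0$, then Lemma \ref{Lemma:Divisor}, applied to $F(v)=p^{|v|_{I\cup J}}q^{|v|_M}$, gives
\begin{equation}\label{Eqn:First}
\sum_{u\in U_j}B_i(u)\leq\tau\Bigl((1+p)^2(1+q)^xp^{-a_i}q^{-b_i}\Bigr)^n.
\end{equation}

\section{Free distance of random codes of rate $1/3$}\label{Sect:Main}

This section contains the proof of Theorem \ref{Thm:Third}, apart from four estimates whose proofs are postponed. Let $y_*\in(0,1)$ and $\gamma$ be defined by
\[
\frac{2y_*}{1+y_*^2}=\Bigl(\frac45\Bigr)^3,\qquad\gamma=\log(1+y_*^2),
\]
so that $y_*=0.275419\ldots$. We use the following values, each correct to within $10^{-5}$:
\begin{align*}
\log\tfrac54&\approx0.32193,&\log\tfrac87&\approx0.19265,&\log7&\approx2.80735,\\
\log\tfrac{10}9&\approx0.15200,&\gamma&\approx0.10548,&2\log1.18&\approx0.47757,\\
\log(1+0.9^6)&\approx0.61489,&\log\bigl(1+y_*^4/0.18^2\bigr)&\approx0.23584.
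\end{align*}

\begin{proof}[Proof of Theorem \ref{Thm:Third}]
Let $c=3$ and $\epsilon>0$. By \eqref{Eqn:Coprime}, it suffices to show that the event
\[
\{G\in\G,\ \dfree(G)\leq(1-\epsilon)n/\lambda\}
\]
is negligible. Note that $1/\lambda<1.3029$. Lemmas \ref{Lemma:Short}, \ref{Lemma:Long}, and \ref{Lemma:Middle} provide the following facts.
\begin{enumerate}
\item[(I)] Outside a negligible event, $|uG|>(1-\epsilon)n/\lambda$ for all $u\in U_j$ with $j\leq n$.
\item[(II)] Outside a negligible event, if $G\in\G$, then $|uG|>1.3029n$ for all $u\in U_j$ with $j\geq1.499n$.
\item[(III)] Outside a negligible event, if $G\in\G$, then for all $u\in U_j$ with $n\leq j\leq1.499n$, the profile of $uG$ satisfies
\begin{equation}\label{Eqn:Constraint}
a+b\log7+\log\tfrac54+x\log\tfrac87\geq\tfrac23(1+x)-10^{-4}.
\end{equation}
\item[(IV)] For $n\leq j\leq1.499n$ and every profile, $Z\leq2\tau\,(2^{nT_1}+2^{nT_2})$, where
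\begin{align*}
T_1&=4\log\tfrac54-\tfrac23\gamma+4a+\bigl(\log7+2\log\tfrac{10}9\bigr)b+x\log\tfrac87,\\
T_2&=3\log\tfrac54-\gamma+2\log1.18+\log\bigl(1+y_*^4/0.18^2\bigr)\\
&\qquad+3a+3b\log\tfrac{10}9+x\log(1+0.9^6).
\end{align*}
\end{enumerate}

By (I), (II), and (III), it remains to consider degrees $n\leq j\leq1.499n$ and profiles that satisfy both \eqref{Eqn:Constraint} and $a+b\leq0.4343$. Substituting $a\leq0.4343-b$ and rounding upwards, we obtain
\begin{align*}
0\leq E&:=0.0897+1.8074\,b-0.4740\,x,\\
T_1&\leq2.9546-0.8886\,b+0.1927\,x,\\
T_2&\leq2.8767-2.5439\,b+0.6149\,x.
\end{align*}
Since $b,x\geq0$, it follows that
\begin{align*}
T_1&\leq T_1+0.45E\leq2.995-0.07\,b-0.02\,x\leq2.995,\\
T_2&\leq T_2+1.3E\leq2.994-0.19\,b-0.001\,x\leq2.994.
\end{align*}
There are $2^{3n}$ tuples in $P_n^3$. By (IV), the probability that all $g_i$ are nonzero and that a given degree and profile of this kind occur is therefore at most $4\tau2^{-0.005n}$. The number of degrees and profiles is polynomial in $n$, and $\tau=2^{o(n)}$. The union bound completes the proof.
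\end{proof}

\section{Recurrence probabilities}\label{Sect:Recurrence}

In this section we prove (I). Let
\[
z=2^{2/3}-1=2^{-\lambda},\qquad\theta=\frac{1-z}{1+z}=2^{1/3}-1.
\]
Let $D$ act on one-sided binary sequences as the left shift, so that $(fw)_t=\sum_sf_sw_{t+s}$. The polynomials that annihilate $w$ form an ideal. If this ideal is nonzero, then its generator is the \textit{minimal polynomial} of $w$. A minimal polynomial of degree $i$ means that the shifts of $w$ span a space of dimension $i$. For fixed $N$ and $f\in U$, let
\[
W^*(f)=\sum_{w}\theta^{|w|_{[0,N)}},
\]
where $w$ ranges over the sequences with minimal polynomial $f$.

The first inequality below is the linear counterpart of \cite[Lemma 4.1]{McGoff}. After division by $(1+\theta)^N$, it bounds a Bernoulli measure of the words whose shifts span only $i$ dimensions.

\begin{lemma}\label{Lemma:Recur}
If $2i\leq N$, then
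\[
\sum_{f\in U_i}W^*(f)\leq(1+\theta)^{2i}\qquad\text{and}\qquad\max_{f\in U_i}W^*(f)\leq(1+\theta^2)^i.
\]
\end{lemma}
\begin{proof}
Suppose $w$ and $w'$ have minimal polynomials $f,f'\in U_i$ and agree on $[0,2i)$. Then $w+w'$ begins with $2i$ zeros and is annihilated by $ff'$, which has degree $2i$. Hence $w=w'$. The sequences in the first sum are thus determined by their first $2i$ symbols, which gives the first inequality.

The sequences annihilated by $f\in U_i$ form a space of dimension $i$. Since $f(0)=1$, the recurrence can be run in both directions. Thus $[0,i)$ and $[N-i,N)$ are disjoint information sets for the restriction of this space to $[0,N)$. Lemma \ref{Lemma:Info} gives the second inequality.
\end{proof}

\begin{lemma}\label{Lemma:Short}
Property \textup{(I)} holds.
\end{lemma}
\begin{proof}
Let $j\leq n$ and $u\in U_j$, and set $W(u)=\sum_{w\in V_u^\perp}\theta^{|w|}$. By \eqref{Eqn:MacW}, the expectation of $z^{|ug_i|}$ is $((1+z)/2)^NW(u)=2^{-N/3}W(u)$. Markov's inequality then gives
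\begin{equation}\label{Eqn:Markov}
\P\bigl(|uG|\leq(1-\epsilon)n/\lambda\bigr)\leq2^{(1-\epsilon)n}2^{-N}W(u)^3=2^{-\epsilon n-j}W(u)^3.
\end{equation}

Restriction to $[0,N)$ maps the sequences annihilated by $u$ injectively into $V_u^\perp$. Both spaces have dimension $j$, so this map is a bijection. Therefore $W(u)=\sum_{f\mid u}W^*(f)$, and H\"older's inequality yields
\[
W(u)^3\leq\tau^2\sum_{f\mid u}W^*(f)^3.
\]
For $i\leq j$ we have $2i\leq N$. Since $(1+\theta)^2(1+\theta^2)^2<1.81$, Lemma \ref{Lemma:Recur} shows that $\sum_{f\in U_i}W^*(f)^3\leq2^i$. Each $f\in U_i$ divides at most $2^{j-i}$ elements of $U_j$, so
\[
\sum_{u\in U_j}W(u)^3\leq\tau^2\sum_{i=0}^j2^{j-i}2^i=(j+1)\tau^22^j.
\]
Summing \eqref{Eqn:Markov} over $u$ and $j\leq n$ bounds the probability that (I) fails by $(n+1)^2\tau^22^{-\epsilon n}$.
\end{proof}

\section{Bounds on weight near the ends}\label{Sect:Ends}

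Here we allow $c\in\{2,3\}$. Fix $\kappa$ with $1<\kappa<c/(c-1)$, and let $s=\lceil(\kappa-1)n\rceil$, so that $s\leq n$. Call $G\in P_n^c$ \textit{regular} if there is no nonzero $h\in P_s^c$ with $h\cdot G=\sum_ih_ig_i=0$. We show that, on regular tuples, a prefix of length up to $\kappa n$ is no more likely to occur than in a time-varying code.

\begin{lemma}\label{Lemma:Regular}
The event that $G$ is not regular is negligible.
\end{lemma}
\begin{proof}
It is enough to consider tuples $h$ with greatest common divisor $1$. Let $k<s$ be the maximum degree of $h$, attained, say, by $h_1$. We claim that $G\mapsto h\cdot G$ maps $P_n^c$ onto $P_{n+k}$.

Given $F\in P_{n+k}$, use B\'ezout's identity to write $F=\sum_ih_if_i$. Reduce $f_2,\dots,f_c$ modulo $h_1$, and adjust $f_1$ accordingly. Then $\deg f_i<k\leq n$ for $i\geq2$. It follows that $\deg(h_1f_1)<n+k$, so $f_1\in P_n$, which proves the claim.

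Hence $\P(h\cdot G=0)=2^{-n-k}$, and the probability in question is at most
\[
\sum_{k<s}2^{c(k+1)}2^{-n-k}=O\bigl(2^{(c-1)s-n}\bigr).
\]
This is exponentially small because $(c-1)(\kappa-1)<1$.
\end{proof}

\begin{lemma}\label{Lemma:Prefix}
Let $n\leq t\leq\kappa n$, and let $v\in P_t^c$ satisfy $v(0)\neq0$. Then
\[
\P\bigl(G\text{ is regular and }uG\equiv v\bmod D^t\text{ for some }u\in U\bigr)\leq2^{-(c-1)t}.
\]
\end{lemma}
\begin{proof}
Let $R=\F[D]/(D^t)$. Some coordinate of $v$ is a unit of $R$, so $|Rv|=2^t$. Elements of $U$ are also units, so every $G$ in the event satisfies $RG=Rv$. We may assume that the event contains some $G_0$.

We claim that $P_n^c+Rv=R^c$. Otherwise, a nonzero linear functional on $R^c$ vanishes on both summands. This functional sends $f$ to the coefficient of $D^{t-1}$ in $h\cdot f$, for some nonzero $h\in P_t^c$. Vanishing on $P_n^c$ means that $h\in P_{t-n}^c\subset P_s^c$. Vanishing on $RG_0$ means that $h\cdot G_0\equiv0\bmod D^t$. But $h\cdot G_0$ has degree less than $t$, so it is zero. This contradicts the regularity of $G_0$.

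By the claim, the linear map $P_n^c\to R^c/Rv$ is onto. Therefore $\P(G\in Rv)=2^{-(c-1)t}$.
\end{proof}

\begin{lemma}\label{Lemma:Ends}
Fix $p,q\in(0,1)$. Outside a negligible event, the following holds whenever $G\in\G$. For every $u\in U$ and every integer $t$ with $n\leq t\leq\kappa n$, both $v=uG$ and its reversal on $[0,N)$ satisfy
\begin{multline}\label{Eqn:Ends}
|v|_{[0,n)}\log\tfrac1p+|v|_{[n,t)}\log\tfrac1q+cn\log(1+p)+c(t-n)\log(1+q)\\
\geq(c-1)t-10^{-4}n.
\end{multline}
\end{lemma}
\begin{proof}
The sum of $p^{|v|_{[0,n)}}q^{|v|_{[n,t)}}$ over $v\in P_t^c$ equals $(1+p)^{cn}(1+q)^{c(t-n)}$. Hence at most $2^{(c-1)t-10^{-4}n}$ elements of $P_t^c$ violate \eqref{Eqn:Ends}. If $G\in\G$, then $uG$ has nonzero constant term. The assertion for $uG$ now follows from Lemmas \ref{Lemma:Regular} and \ref{Lemma:Prefix} and the union bound over $v$ and $t$.

The reversal of $uG$ is $u^*G^*$, where $u^*=D^ju(1/D)\in U_j$ and $G^*=D^mG(1/D)$. The tuple $G^*$ is uniform on $P_n^c$, and $G^*(0)\neq0$ when $G\in\G$. So the same argument applies to it.
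\end{proof}

\begin{lemma}\label{Lemma:Long}
Properties \textup{(II)} and \textup{(III)} hold.
\end{lemma}
\begin{proof}
Take $c=3$ and $\kappa=1.499$. For (II), apply Lemma \ref{Lemma:Ends} with $p=q=0.21$ and $t=\lfloor1.249n\rfloor$. We have
\[
\frac{2-3\log1.21}{\log(1/0.21)}>0.5218.
\]
Thus the first $t$ and the last $t$ time steps of $uG$ each carry weight at least $0.5218t-10^{-4}n$. These two intervals are disjoint when $j\geq1.499n$. Their total weight is then at least $1.3032n-2$, which exceeds $1.3029n$ for large $n$.

For (III), apply Lemma \ref{Lemma:Ends} with $p=1/4$, $q=1/7$, and $t=j$. Reversal exchanges $I$ and $J$ and preserves $M$. Adding the two resulting inequalities and dividing by $6n$ gives \eqref{Eqn:Constraint}.
\end{proof}

\section{Moment bounds}\label{Sect:Moments}

This section is devoted to (IV). Suppose $V\subset\F^{[0,N)}$ has dimension $n$ and disjoint information sets $I$ and $J$. Let $M$ be the set of remaining coordinates. For $y,r\in(0,1)$, define
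\[
A(y,r)=\sum_{v\in V}y^{|v|_{I\cup J}}r^{|v|_M},\qquad\bar A(y,r)=\frac{A(y,r)}{(1+y^2)^n},\qquad\sigma(y)=\frac{2y}{1+y^2}.
\]
The function $\sigma$ is an increasing bijection of $(0,1)$, and Lemma \ref{Lemma:Info} gives $\bar A\leq1$. The next lemma shows that if this bound is nearly attained at one value of $y$, then it is nearly attained at smaller values too.

\begin{lemma}\label{Lemma:Super}
If $\sigma(y_3)=\sigma(y_1)\sigma(y_2)$ and $r_3=r_1r_2$, then
\[
\bar A(y_1,r_1)\,\bar A(y_2,r_2)\leq\bar A(y_3,r_3).
\]
\end{lemma}
\begin{proof}
For $k=1,2,3$, let $\theta_k=(1-y_k)/(1+y_k)$ and $\phi_k=(1-r_k)/(1+r_k)$, and set
\[
W_k=\sum_{w\in V^\perp}\theta_k^{|w|_{I\cup J}}\phi_k^{|w|_M}.
\]
We have $|V^\perp|=2^{n+|M|}$, $1+\theta_k^2=2(1+y_k^2)/(1+y_k)^2$, and $1+\phi_k=2/(1+r_k)$. So \eqref{Eqn:MacW} takes the form
\begin{equation}\label{Eqn:Dual}
\bar A(y_k,r_k)=\frac{W_k}{(1+\theta_k^2)^n(1+\phi_k)^{|M|}}.
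\end{equation}
Since $\sigma(y_k)=(1-\theta_k^2)/(1+\theta_k^2)$ and $r_k=(1-\phi_k)/(1+\phi_k)$, the hypotheses are equivalent to
\begin{equation}\label{Eqn:Add}
\theta_3^2=\frac{\theta_1^2+\theta_2^2}{1+\theta_1^2\theta_2^2},\qquad\phi_3=\frac{\phi_1+\phi_2}{1+\phi_1\phi_2}.
\end{equation}

Expand $W_1W_2$ as a sum over pairs $(w',w'')$ in $V^\perp$, and group the terms according to $w=w'+w''$. The group belonging to $w$ is
\[
S(w)=\sum_{w'\in V^\perp}\prod_ik_i(w'_i).
\]
For $i\in I\cup J$, the pair $(k_i(0),k_i(1))$ equals $(1,\theta_1\theta_2)$ if $w_i=0$ and $(\theta_2,\theta_1)$ if $w_i=1$. For $i\in M$, the same holds with $\phi$ in place of $\theta$.

Split the product as $\bigl(\prod_Ik_i\prod_Mk_i^{1/2}\bigr)\bigl(\prod_Jk_i\prod_Mk_i^{1/2}\bigr)$. The sets $I\cup M$ and $J\cup M$ are information sets of $V^\perp$. Hence the Cauchy--Schwarz inequality and \eqref{Eqn:Add} give
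\begin{align*}
S(w)&\leq\prod_{i\in I\cup J}\bigl(k_i(0)^2+k_i(1)^2\bigr)^{1/2}\prod_{i\in M}\bigl(k_i(0)+k_i(1)\bigr)\\
&=(1+\theta_1^2\theta_2^2)^n(1+\phi_1\phi_2)^{|M|}\,\theta_3^{|w|_{I\cup J}}\phi_3^{|w|_M}.
\end{align*}
Summing over $w\in V^\perp$, we get
\[
W_1W_2\leq(1+\theta_1^2\theta_2^2)^n(1+\phi_1\phi_2)^{|M|}W_3.
\]
Finally, \eqref{Eqn:Add} implies that
\begin{align*}
(1+\theta_1^2\theta_2^2)(1+\theta_3^2)&=(1+\theta_1^2)(1+\theta_2^2),\\
(1+\phi_1\phi_2)(1+\phi_3)&=(1+\phi_1)(1+\phi_2).
\end{align*}
The lemma now follows from \eqref{Eqn:Dual}.
\end{proof}

\begin{lemma}\label{Lemma:Middle}
Property \textup{(IV)} holds.
\end{lemma}
\begin{proof}
Fix $j$ and a profile. For $u\in U_j$, write $A_u$ for the enumerator $A$ of $V_u$, and let $Q(u)=A_u(y_*,0.9^3)$. We have $\sigma(1/2)=4/5$ and $\sigma(y_*)=(4/5)^3$. Two applications of Lemma \ref{Lemma:Super} therefore give
\begin{equation}\label{Eqn:Cube}
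A_u(1/2,0.9)^3\leq(5/4)^{3n}\,2^{-\gamma n}\,Q(u).
\end{equation}
Also, directly from the definitions,
\begin{equation}\label{Eqn:Point}
B_i(u)\leq2^{a_in}(10/9)^{b_in}A_u(1/2,0.9).
\end{equation}
Write $Z=Z_1+Z_2$, where $Z_1$ collects the terms of \eqref{Eqn:Z} with $Q(u)<2$ and $Z_2$ collects the others.

If $Q(u)<2$, then \eqref{Eqn:Cube} and \eqref{Eqn:Point} show that $B_i(u)\leq2^{1/3}2^{n\beta_i}$, where
\[
\beta_i=\log\tfrac54-\tfrac13\gamma+a_i+b_i\log\tfrac{10}9.
\]
By \eqref{Eqn:First} with $p=1/4$ and $q=1/7$, we have $\sum_uB_i(u)\leq\tau2^{n\alpha_i}$, where
\[
\alpha_i=2\log\tfrac54+x\log\tfrac87+2a_i+b_i\log7.
\]
Use the summed bound for one index $i$ and the pointwise bound for the other two. This gives
\[
Z_1\leq2\tau\,2^{n(\alpha_i+\sum_{k\neq i}\beta_k)},\qquad i=1,2,3.
\]
The average of the three quantities $\alpha_i+\sum_{k\neq i}\beta_k$ is $T_1$. Hence $Z_1\leq2\tau2^{nT_1}$.

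If $Q(u)\geq2$, then $Q(u)\leq2(Q(u)-1)^2$, and $Q(u)-1$ is a sum over the nonzero words of $V_u$. Let $p=0.18$. The Cauchy--Schwarz inequality gives
\[
(Q(u)-1)^2\leq\Biggl(\sum_{v\in V_u\setminus\{0\}}p^{|v|_{I\cup J}}(0.9^6)^{|v|_M}\Biggr)\Biggl(\sum_{v\in V_u}(y_*^2/p)^{|v|_{I\cup J}}\Biggr).
\]
By Lemma \ref{Lemma:Info}, the second factor is at most $(1+y_*^4/p^2)^n$. Summing the first factor over $u$ with Lemma \ref{Lemma:Divisor}, we find that
\[
\sum_{u:\,Q(u)\geq2}Q(u)\leq2\tau\Bigl((1+p)^2(1+0.9^6)^x(1+y_*^4/p^2)\Bigr)^n.
\]
On the other hand, \eqref{Eqn:Cube} and \eqref{Eqn:Point} give
\[
B_1(u)B_2(u)B_3(u)\leq2^{3an}(10/9)^{3bn}(5/4)^{3n}2^{-\gamma n}Q(u).
\]
The last two displays together show that $Z_2\leq2\tau2^{nT_2}$.
\end{proof}

\section{Free distance of random codes of rate $1/2$}\label{Sect:Half}

The second theorem follows from the counting lemmas of Section \ref{Sect:Background} and from Lemma \ref{Lemma:Ends}, which we now use with $c=2$ and $\kappa=1.98$.

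\begin{proof}[Proof of Theorem \ref{Thm:Half}]
By \eqref{Eqn:Coprime}, it suffices to show that the following event is negligible: $G\in\G$, both $g_i$ are nonzero, and $|uG|\leq0.65n$ for some $u\in U$. We distinguish three ranges of $j=\deg u$.

First suppose $j\leq n$. Fix weights $d_1,d_2$ with $d_1+d_2\leq0.65n$, and let $C_i(u)$ be the number of nonzero words of weight $d_i$ in $V_u$. Here $I\cup J=[0,N)$ and $|I\setminus J|=j$. Lemma \ref{Lemma:Divisor} with $F(v)=4^{-|v|}$ and Lemma \ref{Lemma:Info} with $y=1/2$ give
\[
\sum_{u\in U_j}C_i(u)\leq\tau\,4^{d_i}(5/4)^{n+j},\qquad C_i(u)\leq2^{d_i}(3/2)^{n-j}(5/4)^j.
\]
These yield two bounds on $\sum_uC_1(u)C_2(u)$, according to which factor is summed. Their geometric mean is at most
\[
\tau\,2^{0.975n}(5/4)^{n+2j}(3/2)^{n-j}\leq\tau\,2^{1.95n}.
\]
There are $2^{2n}$ tuples and polynomially many choices of $j,d_1,d_2$. So this range contributes a negligible event.

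Next suppose $j\geq1.98n$. Apply Lemma \ref{Lemma:Ends} with $p=q=1/8$ and $t=\lfloor1.49n\rfloor$. Since $(1-2\log\frac98)/3>0.22$, each of two disjoint intervals of length $t$ carries weight at least $0.22t-10^{-4}n$. Outside a negligible event, we thus have $|uG|\geq0.655n-1>0.65n$ for large $n$.

Finally suppose $n\leq j\leq1.98n$. Apply Lemma \ref{Lemma:Ends} with $p=1/7$, $q=1/11$, and $t=j$. Add the inequalities for $uG$ and its reversal, and divide by $4n$. Outside a negligible event, every profile that occurs satisfies
\[
\tfrac12a\log7+b\log11+\log\tfrac87+x\log\tfrac{12}{11}\geq\tfrac12(1+x)-10^{-4}.
\]
Lemma \ref{Lemma:Info} with $y=7^{-1/2}$ gives $B_i(u)\leq7^{a_in/2}(8/7)^n$. Combine this with \eqref{Eqn:First} for $p=1/7$ and $q=1/11$, and take a geometric mean as before. We obtain $Z\leq\tau2^{nT}$, where
\[
T=3\log\tfrac87+\tfrac32a\log7+b\log11+x\log\tfrac{12}{11}.
\]
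The weight assumption says that $a\leq0.325-b$. Using $\log11\approx3.45943$ and $\log\frac{12}{11}\approx0.12553$, and rounding upwards, we get
\begin{align*}
0\leq E'&:=0.1490+2.0558\,b-0.3744\,x,\\
T&\leq1.9466-0.7515\,b+0.1256\,x.
\end{align*}
Therefore
\[
T\leq T+0.34E'\leq1.998-0.05\,b-0.001\,x\leq1.998.
\]
Each such degree and profile thus has probability at most $\tau2^{-0.002n}$, and the union bound finishes the proof.
\end{proof}

\end{document}
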